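# Deciding size-based termination at higher types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simply-typed rewrite systems whose data are ordinals and whose rules choose new ordinals below those they already hold. Such a system is what remains of a higher-order program when data are replaced by their sizes and the control flow, closures included, is kept exactly. At first order, its termination is the size-change principle of Lee, Jones and Ben-Amram. We prove that termination is decidable at every order when each new size has at most one upper bound, as is the case with pattern-matching. This gives a decidable criterion, needing no annotations, for the strong normalization of β-reduction combined with rewrite rules. We also prove that the ordinals below $\omega^2$ suffice and that no smaller bound does. Finally, allowing either a minimum or a successor makes the problem undecidable at order three.

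## 1 Introduction

Many termination proofs for higher-order programs use nothing about data except their size. Consider the rewrite system of Figure 1, on unary natural numbers. The function $\mathsf f$ terminates because the argument that it receives from $\mathsf{app}$ is no larger than $x$. To see this, one has to follow $\mathsf f$ into $\mathsf{app}$. One also has to follow $x$ through the closures that $\mathsf{iter}$ builds at run time, whose nesting is unbounded.

**Figure 1.** A system that terminates for reasons of size

$$
\begin{array}{ll}
\mathsf p\;0\to 0 & \mathsf{iter}\;0\;g\;x\to x\\
\mathsf p\,(\mathsf s\,x)\to x & \mathsf{iter}\,(\mathsf s\,n)\;g\;x\to \mathsf{iter}\;n\,(\lambda z.\,g\,(g\,z))\,(g\,x)\\
\mathsf{app}\;g\;x\to g\,x\qquad & \mathsf f\;0\to 0\\
& \mathsf f\,(\mathsf s\,x)\to\mathsf{app}\;\mathsf f\,(\mathsf{iter}\;x\;\mathsf p\;x)
\end{array}
$$

Let us replace every datum by its size, an ordinal, and leave the rest of the program unchanged. We call the resulting nondeterministic system a *size system*. Its termination is the most that can be deduced from this size information. We ask whether it can be decided.

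There are two obstacles. A configuration may hold unboundedly many sizes inside its closures, and a closure may make different choices each time it is called. We first recall how earlier work deals with them.

### 1.1 The size-change principle

For first-order systems, Lee, Jones and Ben-Amram (2001) proved the problem decidable and PSPACE-complete. A system terminates iff every infinite call sequence carries a size that descends infinitely often, and this is an inclusion of Büchi automata. Ben-Amram (2008) considered bounds $y\le x+c$ with $c\in\mathbb Z$. That problem is undecidable in general. It is decidable for *fan-in free* systems, in which each new size has at most one bound.

The extensions to higher order give sufficient conditions. Jones and Bohr (2008) and Sereni and Jones (2005) apply the principle to a finite approximation of the control flow. Blanqui, Genestier and Hermant (2019) apply it to a static call graph. Lepigre and Raffalli (2019) and Berardi *et al.* (2026) apply it to the branches of a typing derivation. The method of Kuwahara *et al.* (2014) is complete relative to procedures for reachability and ranking function inference, but it is not a decision procedure.

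### 1.2 Sized types

Another approach, initiated by Hughes, Pareto and Sabry (1996), records sizes in types. Blanqui (2018), which is our starting point, develops it for higher-order rewriting. He decides his typing condition for given annotations in the successor algebra, and proposes the study of richer algebras. Annotations are supplied by the user or by heuristics. Those of a function symbol say nothing about its functional arguments, and a recursive occurrence must be applied to its decreasing arguments. His criterion therefore rejects Figure 1.

### 1.3 Higher-order model checking

When data are finite, simply-typed control flow can be analysed exactly (Ong, 2006; Kobayashi, 2013). Small extensions destroy this property. Fresh names with an equality test make reachability undecidable (Kobayashi, 2025). Monadic second-order logic becomes undecidable when it can refer to binders (Clairambault & Murawski, 2013). Termination of a size system concerns infinite chains of binders, so it lies outside the known decidable cases.

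### 1.4 Contributions

1. **Termination of fan-in free size systems is decidable at every order** (Theorem 1). The same holds when infinite descent is replaced by any prefix-independent $\omega$-regular condition. To our knowledge, this is the first exact decision procedure for size-change termination at higher types.
2. A fan-in free system terminates iff it terminates on the ordinals below $\omega^2$, and $\omega^2$ is the least ordinal with this property (Theorem 2).
3. We derive a decidable criterion for the strong normalization of β-reduction with rewrite rules (Theorem 3). It needs no annotation, precedence or ordering of arguments.
4. **Termination is undecidable at order three as soon as fan-in or a successor is allowed** (Theorems 4 and 5). In both cases the terminating systems are not recursively enumerable, so no type system with checkable derivations captures exactly them.

A bound $y<\max(x,x')$ amounts to two fan-in free rules, whereas $y<\min(x,x')$ is fan-in. So these results settle decidability for every size algebra generated by some of maximum, minimum and successor.

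### 1.5 Organization of the paper

Section 2 defines size systems and states the main theorem. Section 3 reduces it to tail-recursive systems whose states contain closures. Section 4 replaces closures by bounded tables and completes the proof. Section 5 determines the ordinals needed. Section 6 gives the criterion for rewriting, and Section 7 the undecidability results.

## 2 Types, terms and size systems

### 2.1 Size systems

There is a type $\iota$ of sizes and a type $\mathsf o$ of computations. A *control type* has the form $A_1\to\dots\to A_n\to\mathsf o$ with $n\ge0$, where each $A_i$ is $\iota$ or a control type. The types $\iota$ and $\mathsf o$ have order $0$. For $n>0$, the order is one more than the largest order of an $A_i$. Terms are built by well-typed application from variables, symbols and constants.

**Definition 1 (Size system).** A *size system* has finitely many symbols of control type, among which a start symbol $S:\mathsf o$, and finitely many rules
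$$F\,\vec x\to r\quad\text{if } C .$$
Both sides have type $\mathsf o$ and contain no constant. The *parameters* $\vec x$ are distinct variables. The other variables are called *extra* and have type $\iota$. The finite set $C$ consists of constraints $y<x$ or $y\le x$, with $y$ extra and $x$ a parameter of type $\iota$. The system is *fan-in free* if no extra variable occurs in two constraints of a rule. Its order is the largest order of its symbols.

The constants are the ordinals, of type $\iota$. Rewriting takes place at the root: $(F\,\vec x)\theta\to r\theta$ for every closed substitution $\theta$ satisfying $C$. A term *diverges* if an infinite rewrite sequence starts from it. The system *terminates* if $S$ does not diverge. It *terminates below* $\alpha$ if this holds when only the ordinals smaller than $\alpha$ are available.

At order one, the constraints of a rule are just a size-change graph.

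In right-hand sides we also write abstractions $\lambda\vec x.\,t$, choices $t\oplus u$, and $\mathsf{let}\ y\ \mathsf{in}\ t$ or $\mathsf{let}\ y<x\ \mathsf{in}\ t$, where $t,u:\mathsf o$. Each abbreviates a new symbol applied to the free variables of the expression, with the evident rules (λ-lifting).

### 2.2 Trace conditions

Let $\Sigma$ be a finite alphabet and $L\subseteq\Sigma^\omega$ a language given by a Büchi automaton. We assume that $L$ is *prefix-independent*: $w\in L$ iff $aw\in L$, for every letter $a$.

A *structure* is a non-empty set $X$ with a binary relation $\xrightarrow{a}$ for each $a\in\Sigma$. It is *$L$-free* if no infinite path in it is labelled by a word of $L$.

A *$\Sigma$-system* is defined like a fan-in free size system, with constraints $x\xrightarrow{a}y$. It can be run over any structure, whose elements serve as constants. It *$L$-terminates* if it terminates over every $L$-free structure.

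Fan-in free size systems are the case $\Sigma=\{>\}$ and $L=\Sigma^\omega$. Indeed, a rule with $y\le x$ can be split into one with $y<x$ and one where $x$ replaces $y$. Moreover, the rank function of a well-founded structure maps rewrite sequences over it to rewrite sequences over ordinals.

**Theorem 1 (Decidability).** It is decidable whether a $\Sigma$-system $L$-terminates. In particular, termination of fan-in free size systems is decidable.

No elementary algorithm exists, even without sizes. Given a closed simply-typed λ-term $t:\mathsf o\to\mathsf o\to\mathsf o$, take the rules $S\to t\;\Omega\;\mathsf{halt}$ and $\Omega\to\Omega$. Their termination tells which Boolean $t$ denotes, and that problem is not elementary (Statman, 1979; Mairson, 1992).

## 3 Reduction to tail-recursive systems

In this section we turn a system into a loop whose body is only ever evaluated to completion. As in the order reductions of Parys (2021) and Asada, Katsura and Kobayashi (2022), we guess whether an argument of lowest order will be reached.

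### 3.1 Routines

A *data type* is $\iota$ or $U\Rightarrow V$, where $U$ and $V$ are finite lists of data types. Concatenation of lists is written by juxtaposition.

A *routine* $e:U\rhd V$ maps lists of values of type $U$ to lists of type $V$. There is a finite set of *procedures* $p:U\rhd V$. Each has finitely many *bodies*, which are routines of the same type. Procedures may be mutually recursive.

Over a structure $X$, a value of type $\iota$ is an element of $X$. A value of type $U\Rightarrow V$ is a *closure* $\langle p,c\rangle$, where $p:WU\rhd V$ and $c$ is a list of values of type $W$. Figure 2 lists the routines and defines their evaluation $e:v\Downarrow w$ inductively. Each routine is understood to carry its type.

**Figure 2.** Routines and their evaluation

$$
\begin{array}{rll}
\mathsf{wire}_\pi:& v_1\dots v_n\Downarrow v_{\pi(1)}\dots v_{\pi(m)}\\
\mathsf{new}:& \varepsilon\Downarrow y&\text{if } y\in X\\
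a:& x\Downarrow y&\text{if } x\xrightarrow{a}y\\
\mathsf{close}_p:& c\Downarrow\langle p,c\rangle\\
\mathsf{call}:&\langle p,c\rangle\,v\Downarrow w&\text{if } b:c\,v\Downarrow w\text{ for a body } b\text{ of } p\\
e;e':& u\Downarrow w&\text{if } e:u\Downarrow v\text{ and } e':v\Downarrow w\\
\mathsf{id}\otimes e:& u\,v\Downarrow u\,w&\text{if } e:v\Downarrow w
\end{array}
$$

Wirings copy, drop and permute values. So any straight-line program made of these operations is a routine.

**Definition 2 (Extended system).** An *extended system* is defined like a $\Sigma$-system, except that all data types may be used in place of $\iota$, with values as constants. The constraints of a rule are replaced by a routine, its *guard*, which computes the extra variables from the parameters of data type. The system is *flat* if all arguments of its symbols have data types.

Every $\Sigma$-system can be read as an extended system, since each extra variable has at most one constraint.

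### 3.2 Elimination of control arguments

**Lemma 1.** From an extended system one can compute a flat system that terminates over exactly the same structures.

*Proof.* Let $\mathcal A$ be the set of control types occurring as argument types, at any depth, in the types of the symbols. The system is flat iff $\mathcal A$ is empty, so it suffices to make $\mathcal A$ smaller.

Take $K\in\mathcal A$ of minimal size. Its argument types form a list $D$ of data types. Add two symbols $\mathsf{ret},\mathsf{fail}:K$ without rules. A *$K$-argument* of a term is an occurrence of a subterm of type $K$ in argument position. Let $\hat t$ be $t$ with its outermost $K$-arguments replaced by $\mathsf{fail}$. Call $t$ *pruned* if $t=\hat t$ and $t$ does not contain $\mathsf{ret}$.

**Accelerated steps.** Suppose that a pruned term $t$ rewrites to $r\theta$ by a rule $F\,\vec x\to r$. Let $r_0$ be $r$ with the parameters of type $K$ replaced by $\mathsf{fail}$, so that $r\theta=r_0\theta$. We write $t\leadsto u$ in two cases:

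- (a) $u=\hat r_0\theta$;
- (b) $u=(\hat s\theta)\,v$, where $r_0=E[s]$ for a $K$-argument $s$, and $E[\mathsf{ret}]\theta\to^*\mathsf{ret}\;v$.

In both cases $u$ is pruned. We claim that $S$ diverges for $\to$ iff it diverges for $\leadsto$.

Write $t\sqsubseteq t'$ if $t'$ results from $t$ by replacing some occurrences of $\mathsf{fail}$ by closed terms. This relation is transitive, and it is a simulation for $\to$. If $t\leadsto u$, then $t\to^+u'$ for some $u'\sqsupseteq u$. In case (b), this is seen by substituting $s\theta$ for $\mathsf{ret}$. Hence divergence for $\leadsto$ implies divergence for $\to$.

For the converse we use the following fact.

> $(*)$ Let $s_1,\dots,s_m$ be disjoint $K$-arguments of a divergent term $t$. Either $t$ still diverges when they are all replaced by $\mathsf{fail}$, or there are $i$ and $v$ such that $s_i\,v$ diverges and $t$, with $s_i$ replaced by $\mathsf{ret}$, rewrites to $\mathsf{ret}\;v$.

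To prove it, replace each $s_i$ by a fresh symbol $k_i$ and replay the infinite sequence. Either the replay never stops, or it stops at a term $k_i\,v$. These are the two alternatives.

Now let $t$ be pruned, with $t\to r_0\theta$ and $r_0\theta$ divergent. Call a $K$-argument $s$ of $r_0=E[s]$ *useful* if, for some $v$, we have $E[\mathsf{ret}]\theta\to^*\mathsf{ret}\;v$ and $s\theta\,v$ diverges.

- If none is useful, then $\hat r_0\theta$ diverges by $(*)$.
- Otherwise, take an innermost useful $s$, with witness $v$. Apply $(*)$ to $s\theta\,v$ and the outermost $K$-arguments of $s$. If the second alternative held for $s=E'[s']$, we would have
$$E[E'[\mathsf{ret}]]\theta\to^*E'[\mathsf{ret}]\theta\;v\to^*\mathsf{ret}\;v'$$
with $s'\theta\,v'$ divergent, and $s'$ would be useful. So $(\hat s\theta)\,v$ diverges.

Thus every pruned divergent term has a divergent $\leadsto$-successor. This proves the claim.

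**Terms as values.** Let $A^\circ=A$ for a data type, and $(\vec A\to\mathsf o)^\circ=(\vec A^\circ\Rightarrow D)$. To a closed term $t:A$ we associate a value $t^\circ:A^\circ$ by
$$v^\circ=v,\qquad F^\circ=\langle p_F,\varepsilon\rangle,\qquad (t\,u)^\circ=\langle\mathsf{ap},t^\circ u^\circ\rangle .$$
There is one procedure $\mathsf{ap}$ for each of the finitely many types concerned, and its only body is $\mathsf{call}$. The body of $p_{\mathsf{ret}}$ is the identity. Any other $p_F$ has one body for each rule $F\,\vec x\to r$. This body runs the guard, builds $(r\theta)^\circ$ from the values $(x\theta)^\circ$, and calls it.

Calling $(F\,\vec u)^\circ$ amounts to running a body of $p_F$ on $\vec u^\circ$. By induction on evaluations in one direction and on rewrite sequences in the other, we get, for closed $t:\mathsf o$,
$$\mathsf{call}:t^\circ\Downarrow v\quad\text{iff}\quad t\to^*\mathsf{ret}\;v. \tag{1}$$

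**The new system.** For a control type $A$, obtain $A^\sharp$ by keeping its data arguments, deleting its arguments of type $K$, and replacing any other argument $B$ by the two arguments $B^\circ,B^\sharp$. Translate pruned terms accordingly: in $(h\,\vec u)^\sharp$ the head becomes $h^\sharp$, and each argument $u$ is kept, deleted or replaced by $u^\circ,u^\sharp$.

For each rule $F\,\vec x\to r$, and each choice of case (a) or of an occurrence $s$ in case (b), form a new rule.

- Its left-hand side is $(F\,\vec x)^\sharp$, where $x^\circ$ and $x^\sharp$ are variables.
- Its right-hand side is $\hat r_0^{\,\sharp}$ or $(\hat s\,\vec z)^\sharp$. Here the $\vec z$ are extra variables, and so is $u^\circ$ for each control argument $u$.
- Its guard first runs the old guard. In case (b) it then builds and calls $E[\mathsf{ret}]^\circ$ to obtain $\vec z$. Finally it builds the values $u^\circ$.

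By (1), the steps from $t^\sharp$ are exactly the steps $t^\sharp\to u^\sharp$ with $t\leadsto u$. The control argument types of the new system are among the $B^\sharp$ with $B\in\mathcal A\setminus\{K\}$, so there are fewer of them. The construction does not depend on the structure. ∎

## 4 Decidability for flat systems

A flat system is a finite graph. Its vertices are the symbols, and each edge carries a routine computing the new arguments from the old ones. We reduce its termination to a first-order size-change problem.

### 4.1 Flows and threads

From the Büchi automaton one computes a surjective morphism $\mu:\Sigma^*\to M$ onto a finite monoid with two properties (Büchi, 1962). Only the empty word is mapped to $1$. Membership in $L$ of an infinite product $w_0w_1\cdots$ depends only on the $\mu(w_i)$.

A sequence $(m_i)$ in $M$ *progresses* if $m_i=\mu(w_i)$ for words whose product is an infinite word of $L$. Progressing sequences form a prefix-independent, effectively $\omega$-regular set. For ordinals, take $M=\{1,>\}$: a sequence progresses iff it contains $>$ infinitely often.

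**Definition 3 (Flow).** A *flow* from a finite set $P$ to a finite set $Q$ is a partial map $G:Q\rightharpoonup P\times M$. If $G(q')=(q,m)$, then $q$ is the *source* of $q'$. Flows compose by
$$(G;H)(q'')=(q,mm')\quad\text{if } H(q'')=(q',m')\text{ and }G(q')=(q,m).$$
A map $Q\to P$ is regarded as a flow from $P$ to $Q$ with all labels $1$.

Given flows $G_i$ from $P_i$ to $P_{i+1}$, a *thread* is a finite or infinite sequence $q_j,q_{j+1},\dots$ with $G_i(q_{i+1})=(q_i,m_i)$. It progresses if $(m_i)$ does. The sequence of flows is *feasible* if no thread progresses.

A *skeleton* is a value, or a list of values, over the structure $\{\bullet\}$ with all relations total. Let $\mathrm{Occ}(v)$ be the set of occurrences of $\bullet$ in $v$. We identify $\mathrm{Occ}(\langle p,c\rangle)$ with $\mathrm{Occ}(c)$.

An evaluation $e:v\Downarrow w$ of skeletons determines a flow $O$ from $\mathrm{Occ}(v)$ to $\mathrm{Occ}(w)$, and we write $e:v\Downarrow_Ow$.

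- For $\mathsf{wire}$ and $\mathsf{close}$, the source of an occurrence is the one it copies, with label $1$.
- For $\mathsf{new}$ the flow is undefined. For a letter $a$ the source is the input, with label $\mu(a)$.
- For $\mathsf{call}$ it is the flow of the body.
- For $e;e'$ it is the composite, and for $\mathsf{id}\otimes e$ it is $\mathrm{id}\sqcup O$.

A *run* is an infinite rewrite sequence $S=F_0\,v_0\to F_1\,v_1\to\cdots$ on skeletons, with a chosen evaluation at each step. It is feasible if its sequence of flows $(O_i)$ is.

**Lemma 2.** A flat system fails to $L$-terminate iff it has a feasible run.

*Proof.* An infinite sequence over an $L$-free structure yields a run, by erasing the elements. Whenever $O_i(\xi')=(\xi,m)$, a path labelled by a word of image $m$ leads from the element at $\xi$ to the element at $\xi'$. So no thread progresses.

Conversely, execute a feasible run by creating a fresh element at every instruction $\mathsf{new}$ or $a$, with the one edge needed in the second case. This gives an infinite sequence over a forest $X$, to which we add an isolated point. By induction on evaluations:

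> $(**)$ Suppose that an occurrence in $v_{i+1}$ holds $y$, and that some ancestor of $y$, possibly $y$ itself, was created before step $i$. Then the source of the occurrence holds the last such ancestor $x$, and its label is the image of the path from $x$ to $y$.

Consider an infinite path in $X$. Each step creates finitely many elements. So, for all large $i$, the path has a last element created before step $i$. This element occurs in $v_i$, because a child of it is created later. By $(**)$ and König's lemma, an infinite thread runs through occurrences of these elements. Its labels come from a factorization of a suffix of the word of the path. Hence this word is not in $L$. ∎

### 4.2 Shapes

We describe a closure by a table of its intended uses, as with intersection types (Kobayashi, 2013). Each use has a bounded number of *ports*. They stand for the sizes stored in the closure from which the ports of the result are obtained. We write $[n]$ for $\{1,\dots,n\}$.

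**Definition 4 (Shape).** Shapes $\sigma$ and their sets of ports $P(\sigma)$ are defined by induction on types.

- The type $\iota$ has one shape, with one port.
- A shape of a list of types is a list of shapes. Its ports are the disjoint union of theirs.
- A *row* of type $U\Rightarrow V$ is a tuple $(n,\sigma,\tau,G)$. Here $\sigma$ and $\tau$ are shapes of $U$ and $V$, $n\le|P(\tau)|$, and $G$ is a flow from $[n]\sqcup P(\sigma)$ to $P(\tau)$.
- A shape of $U\Rightarrow V$ is a *table*: a list of rows, called its *entries*, in which each row $(n,\sigma,\tau,G)$ occurs at most $\max(1,n)$ times. Each entry contributes its own copy of $[n]$ to the ports.

Every type has finitely many shapes.

Let $\sigma$ and $\sigma'$ be shapes of the same type. A *selection* from $\sigma$ to $\sigma'$ assigns to every entry of every component of $\sigma'$ an equal entry of the same component of $\sigma$. We identify it with the induced map $P(\sigma')\to P(\sigma)$, which is the identity on components of type $\iota$.

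Figure 3 defines inductively an abstract evaluation $e\vdash\sigma\xrightarrow{G}\tau$, where $G$ is a flow from $P(\sigma)$ to $P(\tau)$. It uses one abbreviation. A pair $(\gamma,k)$ *justifies* the row $(n,\sigma,\tau,G)$ for $p$ if $k:[n]\to P(\gamma)$ and, for some body $b$ of $p$,
$$b\vdash\gamma\,\sigma\xrightarrow{(k\sqcup\mathrm{id});G}\tau .$$

**Figure 3.** Abstract evaluation

- $\mathsf{wire}_\pi\vdash\sigma_1\dots\sigma_n\xrightarrow{G}\tau_1\dots\tau_m$ if $G$ is a union of selections from $\sigma_{\pi(j)}$ to $\tau_j$, one for each $j$.
- $\mathsf{new}$ and $a$ relate the unique shapes of their types, with the same flows as on skeletons.
- $\mathsf{close}_p\vdash\gamma\xrightarrow{G}[\rho_1,\dots,\rho_m]$ if, for each $j$, some $(\gamma_j,k_j)$ justifies $\rho_j$ for $p$, and $G$ is $s_j\circ k_j$ on the $j$-th entry for some selection $s_j$ from $\gamma$ to $\gamma_j$.
- $\mathsf{call}\vdash[\rho]\,\sigma\xrightarrow{G}\tau$ if $\rho=(n,\sigma,\tau,G)$.
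- $e;e'\vdash\sigma\xrightarrow{G;H}\tau$ if $e\vdash\sigma\xrightarrow{G}\nu$ and $e'\vdash\nu\xrightarrow{H}\tau$.
- $\mathsf{id}\otimes e\vdash\nu\,\sigma\xrightarrow{\mathrm{id}\sqcup G}\nu\,\tau$ if $e\vdash\sigma\xrightarrow{G}\tau$.

The *abstract graph* of a flat system has vertices $(F,\sigma)$, where $\sigma$ is a shape of the argument types of $F$. It has an edge labelled $G$ from $(F,\sigma)$ to $(F',\tau)$ whenever an edge from $F$ to $F'$ carries a routine $e$ with $e\vdash\sigma\xrightarrow{G}\tau$. An *abstract path* is an infinite path from $(S,\varepsilon)$.

### 4.3 From runs to abstract paths

A closure may be used unboundedly often, so we must merge uses, and merging reroutes threads. We control this by ordering the ports, as nodes are ordered by age in the construction of Safra (1988). Every rerouting will be paid for by a collision among ports of at least the same priority.

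**Definition 5 (Description).** A pair $(\sigma,\ell)$ with $\ell:P(\sigma)\to\mathrm{Occ}(v)$ *describes* the skeleton $v$ in the following cases.

- The unique such pair describes $\bullet$.
- Lists are described componentwise.
- The pair describes $\langle p,c\rangle$ if, for each entry $\rho$ of $\sigma$, there are a pair $(\gamma,k)$ justifying $\rho$ for $p$ and a description $(\gamma,\ell')$ of $c$ such that $\ell=\ell'\circ k$ on that entry.

Every skeleton has a description, namely the one with empty tables.

**Lemma 3 (Merging).** Let $(\gamma_j,\ell_j)_{1\le j\le m}$ describe $c$, where $m\ge0$, and let $Q=\bigsqcup_jP(\gamma_j)$ be linearly ordered. There are a description $(\gamma,\ell)$ of $c$ and selections $s_j$ from $\gamma$ to $\gamma_j$ with the following property. On every initial segment of $Q$ on which $s=\bigcup_j s_j$ is injective, $\ell\circ s$ agrees with $\bigcup_j\ell_j$.

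*Proof.* We may treat each component of $c$ separately, and the case of $\bullet$ is trivial. So let $c$ be a closure.

Put two entries of the $\gamma_j$ in the same group if they are the same row and their least ports have the same index in $[n]$. Entries with $n=0$ are grouped by row only. In each group keep the entry whose least port is smallest, or any entry if $n=0$. The kept entries form a table $\gamma$, and the restrictions of the $\ell_j$ make it a description. Let $s$ send each entry to the one kept in its group.

Suppose that an initial segment contains a port of a discarded entry. Then it contains the least port of that entry, and hence also the least port of the kept one. These two ports have the same image under $s$. So an initial segment on which $s$ is injective meets only kept entries, and on these the two maps agree. ∎

Let $G$ be a flow from $P$ to a linearly ordered set $Q$. We *pull back* the order to $P$ as follows. Sources are compared by the least element of which they are the source, and the other elements of $P$ come last, in any order. The sources of an initial segment of $Q$ then form an initial segment of $P$.

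We say that $G$ *separates* a subset of $Q$ if all its elements have sources and these are pairwise distinct.

**Lemma 4.** Suppose that $e:v\Downarrow_Ow$, that $(\tau,\ell')$ describes $w$, and that $P(\tau)$ is linearly ordered. Then there are a description $(\sigma,\ell)$ of $v$ and a judgment $e\vdash\sigma\xrightarrow{G}\tau$ such that
$$\ell;G\ \text{ and }\ O;\ell'\ \text{ agree on every initial segment separated by }G. \tag{2}$$

*Proof.* By induction on the evaluation.

- **$\mathsf{new}$ and $a$.** Immediate.

- **$\mathsf{wire}$.** Apply Lemma 3 to each component of $v$ and the descriptions of its copies in $w$, with the restricted order.

- **$\mathsf{id}\otimes e$.** Apply the induction hypothesis with the restricted order.

- **$e_1;e_2$**, with flows $O_1$ and $O_2$. The hypothesis for $e_2$ gives a description $(\nu,\ell'')$ of the intermediate skeleton and a flow $G_2$. Pull the order back along $G_2$. The hypothesis for $e_1$ then gives $(\sigma,\ell)$ and $G_1$. Suppose that $G_1;G_2$ separates an initial segment $I$. Then $G_2$ separates $I$, and $G_1$ separates the initial segment formed by the sources of $I$. Hence, on $I$,
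$$\ell;G_1;G_2=O_1;\ell'';G_2=O_1;O_2;\ell'.$$

- **$\mathsf{close}_p$**, with $w=\langle p,v\rangle$. For the $j$-th entry of $\tau$, Definition 5 gives a justification $(\gamma_j,k_j)$ and a description $(\gamma_j,\ell_j)$ of $v$. Pull the order back along $k=\bigsqcup_jk_j$ and apply Lemma 3. This gives $(\gamma,\ell)$ and $\mathsf{close}_p\vdash\gamma\xrightarrow{s\circ k}\tau$. If $s\circ k$ separates an initial segment $I$, then $s$ is injective on the initial segment $k(I)$. So $\ell\circ s\circ k=\ell'$ on $I$.

- **$\mathsf{call}$**, with $v=\langle p,c\rangle\,u$ and $b:c\,u\Downarrow_Ow$. The hypothesis gives descriptions $(\gamma,\ell_c)$ of $c$ and $(\nu,\ell_u)$ of $u$, and a judgment $b\vdash\gamma\,\nu\xrightarrow{H}\tau$. Let $k:[n]\to P(\gamma)$ enumerate, without repetition, the ports of $\gamma$ that are sources for $H$. Each port has at most one source, so $n\le|P(\tau)|$. Write $H=(k\sqcup\mathrm{id});G$ and let $\rho=(n,\nu,\tau,G)$. Then $([\rho],\ell_c\circ k)$ describes $\langle p,c\rangle$, and $\mathsf{call}\vdash[\rho]\,\nu\xrightarrow{G}\tau$. The flows $G$ and $H$ separate the same sets, so (2) is inherited. ∎

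**Lemma 5.** If there is a feasible run, then there is a feasible abstract path.

*Proof.* Let the run have skeletons $v_i$ and flows $O_i$. For any $N$, take a description of $v_N$, order its ports, and apply Lemma 4 backwards, pulling back the order at each step. For each $i$ there are only finitely many descriptions, orders and flows. By König's lemma, we get ordered descriptions $(\sigma_i,\ell_i)$ of all the $v_i$ and an abstract path $(G_i)$ such that each order is a pull-back of the next and (2) holds at each step.

Let $(q_i)$ be an infinite thread of this path, and let $I_i$ be the initial segment of $P(\sigma_i)$ ending at $q_i$. The sources of $I_{i+1}$ form an initial segment containing $q_i$, so they include $I_i$. Therefore $|I_i|\le|I_{i+1}|$, and equality forces $G_i$ to separate $I_{i+1}$.

The number of ports is bounded, so equality holds for all large $i$. By (2), a tail of $(\ell_i(q_i))$ is then a thread of the run, with the same labels. That thread does not progress. By prefix-independence, neither does $(q_i)$. ∎

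### 4.4 From abstract paths to runs

A closure may also store sizes that correspond to no port. These may descend and be stored again. We show that the types bound how often this happens.

Define the *height* of a data type by $\mathrm{ht}(\iota)=0$ and $\mathrm{ht}(U\Rightarrow V)=1+\max_j\mathrm{ht}(V_j)$, where $\max\emptyset=0$.

A *marking* of a skeleton $v$ is a triple $(\sigma,\ell,h)$ with $\ell:P(\sigma)\to\mathrm{Occ}(v)$ and $h:\mathrm{Occ}(v)\to\mathbb N$. Occurrences in the image of $\ell$ are *visible*. Given markings $(\sigma,\ell,h)$ of $v$ and $(\tau,\ell',h')$ of $w$, an evaluation $v\Downarrow_Ow$ *follows* $G$ if:

- **(F1)** $\ell;G=O;\ell'$;
- **(F2)** whenever $O(\xi')=(\xi,m)$ with $\xi$ invisible, $h(\xi)\ge h'(\xi')$, strictly if $m\ne1$.

By (F1), the source of a visible occurrence is visible.

**Definition 6 (Valid marking).** Validity is defined by induction on types.

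- A marking of $\bullet$ is valid if $h=0$.
- Valid markings of lists are formed componentwise.
- A marking $(\delta,\ell,h)$ of a closure $c$ of type $T$ is valid if $h\le\mathrm{ht}(T)$ and each entry $\rho=(n,\sigma,\tau,G)$ of $\delta$ satisfies the following. Mark $c$ by $([\rho],\ell|_\rho,h)$, where $\ell|_\rho$ is the restriction of $\ell$ to that entry. Then, for every validly marked $v$ of shape $\sigma$, there are an evaluation $\mathsf{call}:c\,v\Downarrow_Ow$ and a valid marking of $w$ of shape $\tau$ such that the evaluation follows $G$.

Validity is checked entry by entry. It is therefore preserved when $\ell$ is composed with a selection and $h$ is left unchanged.

**Lemma 6.** Suppose that $e\vdash\sigma\xrightarrow{G}\tau$ and that $v$ is validly marked with shape $\sigma$. Then there are an evaluation $e:v\Downarrow_Ow$ and a valid marking of $w$ of shape $\tau$ such that the evaluation follows $G$.

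*Proof.* By induction on the derivation.

For $\mathsf{new}$ and $a$, (F2) is vacuous. For $\mathsf{wire}$, copy $h$ and compose $\ell$ with the selections. For $\mathsf{call}$, use Definition 6. The case $\mathsf{id}\otimes e$ is immediate.

For $e;e'$, apply the hypothesis twice. The conditions (F1) compose. If an occurrence is traced back through both steps to an invisible one, then the intermediate occurrence is invisible too. So the conditions (F2) compose.

There remains $\mathsf{close}_p$, with result type $T$ and the notations of Figure 3. Let $v$ be marked by $(\gamma,\ell,h)$. Mark $\langle p,v\rangle$ by $\ell'=\ell\circ s_j\circ k_j$ on the $j$-th entry, and by
$$h'(\xi)=\begin{cases}\mathrm{ht}(T)&\text{if }\xi\text{ is in the image of }\ell,\\ \min(h(\xi),\mathrm{ht}(T))&\text{otherwise.}\end{cases}$$
Conditions (F1) and (F2) hold for this step, and $h'\le\mathrm{ht}(T)$.

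To check validity, take an entry $\rho_j=(n,\nu,\nu',H)$ and a validly marked $u$ of shape $\nu$. The marking $(\gamma_j,\ell\circ s_j,h)$ of $v$ is valid. Apply the induction hypothesis to the judgment justifying $\rho_j$. We get an evaluation $b:v\,u\Downarrow_{O'}u'$ following $(k_j\sqcup\mathrm{id});H$, for a valid marking $(\nu',\ell'',h'')$ of $u'$. Hence $\mathsf{call}:\langle p,v\rangle\,u\Downarrow_{O'}u'$, and this evaluation satisfies (F1) for $H$.

For (F2), let $O'(\xi')=(\xi,m)$. Note that $h''(\xi')<\mathrm{ht}(T)$, by validity and the definition of height.

- If $\xi$ lies in $u$, the condition is inherited.
- If $\xi$ lies in $v$ and in the image of $\ell$, then $h'(\xi)=\mathrm{ht}(T)>h''(\xi')$.
- Otherwise $\xi$ is not in the image of $\ell\circ s_j$. So the required inequality holds for $h(\xi)$. It also holds for $\mathrm{ht}(T)$, hence for their minimum $h'(\xi)$. ∎

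**Lemma 7.** For every abstract path there is a run with the following properties.

1. If the path is feasible, so is the run.
2. If the finite threads of the path have boundedly many labels different from $1$, so do those of the run.

*Proof.* Apply Lemma 6 along the path. In the resulting run, $h$ is bounded by the largest height $H$ of an argument type of a symbol.

A thread of the run consists of visible occurrences followed by invisible ones, and either part may be empty. By (F2), the invisible part has at most $H$ labels different from $1$. By (F1), a finite visible part is the image of an abstract thread with the same labels: start from a port over its last occurrence and go backwards. By König's lemma, the same holds for an infinite visible part. Both assertions follow. ∎

### 4.5 The decision procedure

*Proof of Theorem 1.* By Lemma 1 we may assume the system flat. By Lemmas 2, 5 and 7, it fails to $L$-terminate iff its abstract graph has a feasible path.

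The system and its procedures contain finitely many routines, and each admits finitely many judgments. So the abstract graph can be computed by saturating the rules of Figure 3. The abstract paths that have a progressing thread are recognized by a Büchi automaton that guesses the thread. It remains to test whether this automaton accepts all abstract paths, which is decidable (Büchi, 1962). ∎

## 5 The ordinals needed

The definition of termination quantifies over all ordinals. At first order, the natural numbers suffice. We now find the exact bound for higher orders.

**Theorem 2.** A fan-in free size system that terminates below $\omega^2$ terminates. For each $\alpha<\omega^2$, some fan-in free size system terminates below $\alpha$ but does not terminate.

*Proof.* **Upper bound.** Take a non-terminating system and flatten it. Its feasible abstract paths form a non-empty $\omega$-regular set, so one of them is ultimately periodic.

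The finite threads of this path have boundedly many strict labels. Otherwise, one of them would visit the same port twice at the same position of the period, with a strict label in between. Repeating that segment would give a progressing thread. By Lemma 7, there is therefore a run whose finite threads have at most $N$ strict labels, for some $N$.

Let $X$ be the forest built from this run in Lemma 2. Suppose that a path from $x$ contains elements created at $k$ distinct steps after the step creating $x$. By $(**)$, some thread has $k-1$ strict labels. So the largest such $k$, written $k(x)$, is at most $N+1$.

Let $j(x)$ be the number of elements created after $x$ in the same step. The ordinal $\omega\cdot k(x)+j(x)$ decreases strictly along the edges of $X$. By Lemma 1 the original system diverges over $X$, and hence below $\omega^2$.

**Lower bound.** Let $R=\iota\to(\iota\to\mathsf o)\to\mathsf o$, with the rules
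$$\mathsf{dec}\;x\;k\to k\,y\ \text{ if }y<x,\qquad \mathsf{comp}\;f\;g\;x\;k\to f\,x\,(\lambda y.\,g\,y\,k).$$
Let $B_0=\mathsf o$ and $B_{j+1}=R\to(B_j\to\mathsf o)\to\mathsf o$. Fix $n\ge1$. For $j\le n$, take symbols $\mathsf{one}_j:\iota\to B_j$ and $\mathsf{both}_j:B_j\to B_j\to B_j$, without rules for $j=0$, and set
$$
\begin{aligned}
\mathsf{one}_{j+1}\;x\;d\;k&\to d\,x\,(\lambda y.\,k\,(\mathsf{one}_j\,y))\\
\mathsf{both}_{j+1}\;a\;b\;d\;k&\to a\,d\,(\lambda a'.\,b\,d\,(\lambda b'.\,k\,(\mathsf{both}_j\,a'\,b')))\\
\mathsf{Loop}\;d\;a_1\dots a_n&\to a_1\,d\,(\lambda b_0.\,\cdots\,a_n\,d\,(\lambda b_{n-1}.\,\mathsf{Loop}\,(\mathsf{comp}\;\mathsf{dec}\;d)\;a_1'\dots a_{n-1}'\,a_n)\cdots)\\
S&\to\mathsf{Loop}\;\mathsf{dec}\;(\mathsf{one}_1\,y)\dots(\mathsf{one}_n\,y)
\end{aligned}
$$
where $a'_j=\mathsf{both}_j\,a_j\,b_j$.

Each $a_j$ holds a finite collection of ordinals, which only grows. Each round of the loop is finite. In round $i$, every member of $a_j$ is lowered $i$ times, and if $j>1$ the result is added to $a_{j-1}$.

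In an infinite sequence, induction on $j$ shows that each member of $a_j$ is at least $\omega\cdot(j-1)+i$ for all large $i$, hence at least $\omega\cdot j$. So the system terminates below $\omega\cdot n$. It diverges if we take $y=\omega\cdot n$ and always lower the members of $a_j$ to $\omega\cdot(j-1)$. ∎

## 6 A termination criterion for higher-order rewriting

We now work in the setting of Blanqui (2018): simply-typed λ-terms over a finite signature of sorts, constructors and function symbols, with β-reduction and a finite set $\mathcal R$ of rules, both applied in any context. We make two assumptions.

- Constructors are strictly positive. That is, for some well-founded order on sorts, each argument type of a constructor of sort $B$ either contains only smaller sorts, or is $\vec U\to B$ with only smaller sorts in $\vec U$. In the second case the argument is *recursive*.
- Each left-hand side is a fully applied $f\,\vec l$, where the $l_i$ are built from variables and fully applied constructors.

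Confluence is not assumed. We use the following properties of computable terms and their sizes (Blanqui, 2018, Sections 2.5 and 3).

- **(C1)** Computable terms are strongly normalizing and closed under reduction. A term is computable at $U\to V$ iff it maps computable terms to computable terms. If all function symbols are computable, so are all well-typed terms.
- **(C2)** A fully applied $f\,\vec u$ is computable if its one-step reducts are. So is $x\,\vec u$ if the $\vec u$ are strongly normalizing. So is $(\lambda x.t)\,u\,\vec u$ if $u$ is strongly normalizing and $t\{x\mapsto u\}\,\vec u$ is computable.
- **(C3)** Constructors are computable, and so are the arguments of a computable, fully applied constructor term.
- **(C4)** A computable term $t$ of a sort has an ordinal size $\mathrm{sz}(t)$, which reduction does not increase. If $t_i$ is a recursive argument of a computable $c\,\vec t$, then $\mathrm{sz}(t_i\,\vec u)<\mathrm{sz}(c\,\vec t)$ for all computable $\vec u$.

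### 6.1 The size system of a rewrite system

Let $B^*=(\iota\to\mathsf o)\to\mathsf o$ for a sort $B$, and $(U\to V)^*=U^*\to V^*$. Let $\mathsf{stop}:\iota\to\mathsf o$ have no rules. For $T=\vec T\to B$ and $j\in\{0,1\}$, define
$$
\begin{aligned}
\mathsf{test}^j_T\,n&=n\;\mathsf{gen}^j_{T_1}\dots\mathsf{gen}^j_{T_q}\;\mathsf{stop},\\
\mathsf{gen}^0_T&=\lambda\vec n\,k.\ \textstyle\bigoplus_i\mathsf{test}^0_{T_i}\,n_i,\\
\mathsf{gen}^1_T&=\lambda\vec n\,k.\ \textstyle\bigoplus_i\mathsf{test}^1_{T_i}\,n_i\ \oplus\ \mathsf{let}\ y\ \mathsf{in}\ k\,y.
\end{aligned}
$$
An empty choice is a term without reducts. The term $\mathsf{gen}^0$ stands for a variable, and $\mathsf{gen}^1$ for an arbitrary computable term.

Each function symbol $f:T$ gives a symbol $f^*:T^*$. The other terms are translated by
$$x^*=x,\quad (t\,u)^*=t^*u^*,\quad c^*=\mathsf{gen}^1,\quad(\lambda x.t)^*=\lambda x\,\vec n\,k.\ \mathsf{test}^0x\oplus t^*\,\vec n\,k.$$

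**Definition 7.** The size system $\mathcal R^*$ has the rules $S\to\mathsf{test}^1f^*$ and $f^*\,\vec n\,k\to\mathsf{test}^0n_i$, for all $f$ and $i$.

It has one more rule for each rule $f\,\vec l\to r$ of $\mathcal R$. Write $r=r'\{x\mapsto p_x\}$, where $x$ ranges over the free variables of $r'$ and each $p_x$ is a subterm occurrence in some $l_i$. Any such decomposition will do, and we take the $p_x$ as large as possible. If $l_{i_1},\dots,l_{i_m}$ are the non-variable patterns, the rule is
$$f^*\,\vec n\,k\to n_{i_1}(\lambda z_{i_1}.\,\cdots\,n_{i_m}(\lambda z_{i_m}.\,(r'^{\,*}\eta)\,k)\cdots).$$
For $p_x$ in $l_i$, the term $\eta(x)$ is:

- $n_i$, if $p_x=l_i$ is a variable;
- $\lambda k.\,k\,z_i$, if $p_x=l_i$ is not a variable;
- $\lambda\vec m\,k.\ \bigoplus_j\mathsf{test}^1m_j\oplus\mathsf{let}\ y<z_i\ \mathsf{in}\ k\,y$, if $p_x$ is a proper subterm reached through recursive arguments only;
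- $\mathsf{gen}^1$ otherwise.

The system $\mathcal R^*$ is fan-in free.

### 6.2 Correctness

**Theorem 3 (Termination criterion).** It is decidable whether $\mathcal R^*$ terminates. If it does, every well-typed term is strongly normalizing for β-reduction and $\mathcal R$.

Deducing strong normalization from an interpretation is in the spirit of Coquand and Spiwack (2007). The proof uses a logical relation indexed by ordinals, as in Birkedal, Bizjak and Schwinghammer (2013).

*Proof.* Decidability is Theorem 1.

Run $\mathcal R^*$ below an ordinal larger than all sizes of terms. Let $\mathrm{rk}(m)$ be the ordinal rank of a closed term $m:\mathsf o$ for the rewrite relation, or $\infty$ if $m$ diverges. Let $\mathsf{ret}:\iota\to\mathsf o$ be a fresh symbol without rules. The *results* of $m:B^*$ are the $\gamma$ with $m\;\mathsf{ret}\to^*\mathsf{ret}\;\gamma$.

Say that $m$ *bounds* $t$ if $t$ is computable at $B$ and, whenever $t\to^*c\,\vec t$ with $c$ a fully applied constructor of $B$, some result of $m$ is at least $\mathrm{sz}(c\,\vec t)$. Define:

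- $t\lhd^\alpha_Bm$ iff $\mathrm{rk}(m\;\mathsf{ret})\le\alpha$ implies that $m$ bounds $t$;
- $t\lhd^\alpha_{U\to V}m$ iff $t\,u\lhd^\beta_Vm\,n$ whenever $\beta\le\alpha$ and $u\lhd^\beta_Un$.

These relations are preserved by lowering $\alpha$ and by reducing $t$.

**Generic terms and tests.** We prove two assertions by simultaneous induction on $T$.

- (i) If the $\vec u$ are strongly normalizing, then $x\,\vec u\lhd^\alpha_T\mathsf{gen}^0$. If $u$ is computable, then $u\lhd^\alpha_T\mathsf{gen}^1$.
- (ii) If $u\lhd^\alpha_Tn$ and $\mathrm{rk}(\mathsf{test}^jn)\le\alpha$, then $u$ is strongly normalizing when $j=0$, and computable when $j=1$.

For (i), let $\vec v\lhd^\beta\vec n$ and $\mathrm{rk}(\mathsf{gen}^j\,\vec n\;\mathsf{ret})\le\beta$. The tests of the $n_i$ are reducts, so (ii) applies to the $v_i$. For $j=0$, the term $x\,\vec u\,\vec v$ is computable and reduces to no constructor term. For $j=1$, the term $u\,\vec v$ is computable and every size is a result.

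For (ii), apply $u$ to variables if $j=0$, and to arbitrary computable terms if $j=1$. By (i) these are related to $\mathsf{gen}^j$, so the application is computable.

**Terms.** Suppose that $f\lhd^\alpha f^*$ for all $f$. Then, for every well-typed $t$ and all substitutions $\theta\lhd^\beta\eta$ with $\beta\le\alpha$,
$$t\theta\lhd^\beta t^*\eta. \tag{3}$$
This is proved by induction on $t$. Constructors are handled by (i) and (C3), and only abstractions need comment. Apply an abstraction to related arguments $u,\vec u$, and assume the bound on the rank. By (ii), $u$ is strongly normalizing. By induction, the translated body bounds the contractum of the head redex. By (C2), the application is computable. Any constructor term to which it reduces is also a reduct of the contractum, so the bound is inherited.

**Function symbols.** We prove $f\lhd^\alpha f^*$ for all $f$, by induction on $\alpha$. Let $\vec u\lhd^\alpha\vec n$ and $\mathrm{rk}(f^*\,\vec n\;\mathsf{ret})\le\alpha$. By (ii), the $\vec u$ are strongly normalizing. We show that $f^*\vec n$ bounds $f\,\vec u$ by a second induction, on the reductions of $\vec u$. By (C2), it suffices to bound every one-step reduct. The second hypothesis handles steps inside $\vec u$.

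So let $\vec u=\vec l\theta$, and consider the reduct $r\theta$. For each non-variable $l_i$, the term $n_i\;\mathsf{stop}$ has rank at most $\alpha$, so $n_i$ bounds the constructor term $u_i$. Choose a result $z_i\ge\mathrm{sz}(u_i)$ of $n_i$. With these choices,
$$f^*\,\vec n\;\mathsf{ret}\to^+(r'^{\,*}\eta)\;\mathsf{ret},$$
and the latter term has some rank $\beta<\alpha$.

We have $p_x\theta\lhd^\beta\eta(x)$ in each of the four cases of Definition 7. The first holds by assumption, the second by (C4), the third by (ii), (C3) and (C4), and the fourth by (i) and (C3). By the induction hypothesis for $\beta$ and (3), $r'^{\,*}\eta$ bounds $r\theta$. Its results are results of $f^*\vec n$, as required.

Finally, if $\mathcal R^*$ terminates, take $\alpha=\mathrm{rk}(S)$. By (ii) every function symbol is computable, and (C1) concludes. ∎

**Example 1.** Consider Figure 1. Every result of $\mathsf p^*n$ is at most some result of $n$, and composition preserves this property. The symbol $\mathsf{iter}^*$ terminates on terminating arguments, because its first argument descends. So, in the last rule, the argument passed to $\mathsf f^*$ only has results below the size just matched. The test of $\mathsf f^*$ made by $\mathsf{app}^*$ stops, since $\mathsf{gen}^0$ has no result. Hence the criterion accepts the system.

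The translation gives an unknown size to newly constructed data. It therefore misses some definitions that sized types accept, such as quicksort, and the two criteria are incomparable. The next section shows that counting constructors exactly would cost decidability.

## 7 Richer size algebras

### 7.1 Minimum

At first order, fan-in does not affect decidability. At higher order it allows a size to be compared with every member of an unbounded collection.

**Theorem 4.** The set of terminating size systems of order three is not recursively enumerable.

The proof encodes a grid by two-variable conditions on keys, in the spirit of Kieroński and Otto (2005). As for lossy machines (Mayr, 2003), well-foundedness ensures that losses eventually stop.

*Proof.* A *tile set* is a finite set with two binary relations $H$ and $V$. A *periodic tiling* is a map from $(\mathbb Z/n\mathbb Z)^2$ to tiles, for some $n\ge1$, in which horizontal neighbours are in $H$ and vertical neighbours in $V$. The existence of a periodic tiling is undecidable (Gurevich & Koryakov, 1972). It is semi-decidable, so its negation is not. We build a system that diverges iff there is a periodic tiling.

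**Cells.** A *key* is a pair of ordinals, and keys are ordered componentwise. Write $\kappa\,\#\,\kappa'$ for "$\kappa_1<\kappa'_1$ or $\kappa_2<\kappa'_2$", which is the negation of $\kappa'\le\kappa$.

A *cell* $e=(t,x,y,u,v)$ consists of a tile and four keys. The keys stand for its column, its row, the next column and the next row. Cells with the same tile are ordered componentwise, and cells with different tiles are incomparable.

For cells $e$ and $e'=(t',x',y',u',v')$, let $\psi(e,e')$ be the conjunction of:

1. $\kappa\le\kappa'$ or $\kappa\,\#\,\kappa'$, for every key $\kappa$ of $e$ and every key $\kappa'$ of $e'$;
2. $x\,\#\,x'$ or $u\le u'$;
3. $y\,\#\,y'$ or $v\le v'$;
4. $x\,\#\,x'$ or $y\,\#\,y'$ or $t=t'$.

Define also
$$
\begin{aligned}
\chi_0(e,e')&:\ e\le e',\\
\chi_1(e,e')&:\ u\le x',\ y\le y',\ (t,t')\in H,\\
\chi_2(e,e')&:\ x\le x',\ v\le y',\ (t,t')\in V.
\end{aligned}
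$$
All these conditions are downward closed in $e$ and upward closed in $e'$. A set $E$ *supports* $e$ if $\psi(e,e')$ holds for all $e'\in E$, and each $\chi_l(e,e')$ holds for some $e'\in E$. The following are equivalent.

- (a) There is a periodic tiling.
- (b) Some non-empty finite set supports all its cells.
- (c) There are non-empty finite sets $E_0,E_1,\dots$ such that $E_i$ supports all cells of $E_{i+1}$.

(a)⇒(b). Represent the index $i\in\{0,\dots,n-1\}$ by the key $(i,n-i)$, and take one cell for each position.

(b)⇒(a). By condition 1, the keys of the set form an antichain. On them, $\le$ is equality and $\#$ is inequality. By conditions 2–4, $u$ is a function of $x$, $v$ is a function of $y$, and $t$ is a function of $(x,y)$. Start from any cell and iterate the first two functions, obtaining sequences $(x_i)$ and $(y_j)$. By $\chi_1$ and $\chi_2$, there is a cell at every $(x_i,y_j)$, and neighbouring tiles match. Both sequences are ultimately periodic, which gives a periodic tiling.

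(b)⇒(c). Take a constant sequence.

(c)⇒(b). By $\chi_0$, the downward closures of the $E_i$ decrease. Cells are well-quasi-ordered by Dickson's lemma, so the closures of $E_i$ and $E_{i+1}$ coincide for some $i$. Let $E$ be the set of their maximal elements. Then $E\subseteq E_i\cap E_{i+1}$, and every cell of $E_i$ lies below one of $E$. Hence $E$ supports all its cells.

**Tests.** A *test* is a term of type $\iota^8\to(\iota^8\to\mathsf o)\to\mathsf o$, where $\iota^8$ abbreviates eight arguments. For fixed tiles $t$ and $t'$, each $\varphi\in\{\psi,\chi_0,\chi_1,\chi_2\}$ is a finite disjunction of conjunctions $C(\vec y,\vec z)$. Each conjunction bounds the coordinates $\vec y$ of $e$ by the coordinates $\vec z$ of $e'$. For each of them, take the rule
$$[\varphi]_{t,t'}\;\vec z\;\vec x\;k\to k\,\vec y\quad\text{if }\vec y\le\vec x\text{ and }C(\vec y,\vec z).$$
Add a test $\mathsf{no}$ without rules, and
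$$\mathsf{yes}\;\vec x\;k\to k\,\vec x,\qquad\mathsf{and}\;f\,g\;\vec x\;k\to f\,\vec x\,(\lambda\vec y.\,g\,\vec y\,k),\qquad\mathsf{or}\;f\,g\;\vec x\;k\to f\,\vec x\,k\oplus g\,\vec x\,k.$$
A test $f$ built from these symbols denotes a downward closed set of tuples, in the evident way. Induction on $f$ gives three facts. Every sequence from $f\,\vec\alpha\,k$ stops or reaches some $k\,\vec\beta$. In the second case $\vec\beta\le\vec\alpha$ and $\vec\beta$ is in the set. If $\vec\alpha$ is in the set, then $\vec\beta=\vec\alpha$ is possible.

**The system.** The main symbols carry a counter $c$ and tests $g_t$, $a_t$ and $b_{t,l}$, for all tiles $t$ and $l\le2$. The $g_t$ test support by the previous set. The $a_t$ and $b_{t,l}$ accumulate the conditions for the set under construction. For each tile $t'$, the rules are
$$
\begin{aligned}
S&\to\mathsf{Round}\;c\;\overrightarrow{\mathsf{yes}}\;\overrightarrow{\mathsf{yes}}\;\overrightarrow{\mathsf{no}}\\
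\mathsf{Round}\;c\;\vec g\;\vec a\;\vec b&\to g_{t'}\;\vec x\;(\mathsf{Add}_{t'}\,c\;\vec g\;\vec a\;\vec b)\\
\mathsf{Add}_{t'}\,c\;\vec g\;\vec a\;\vec b\;\vec z&\to\mathsf{Round}\;c'\;\vec g\;\vec a{}'\;\vec b{}'\quad\text{if }c'<c\\
\mathsf{Add}_{t'}\,c\;\vec g\;\vec a\;\vec b\;\vec z&\to\mathsf{Round}\;c'\;\vec g{}'\;\overrightarrow{\mathsf{yes}}\;\overrightarrow{\mathsf{no}}
\end{aligned}
$$
where
$$a'_t=\mathsf{and}\;a_t\,([\psi]_{t,t'}\,\vec z),\qquad b'_{t,l}=\mathsf{or}\;b_{t,l}\,([\chi_l]_{t,t'}\,\vec z),$$
and $g'_t$ is the conjunction of $a'_t$, $b'_{t,0}$, $b'_{t,1}$ and $b'_{t,2}$.

Each use of $\mathsf{Add}_{t'}$ adds the cell $(t',\vec z)$ to the current set. For the first set, any cell can be added. Afterwards, the cells that can be added are exactly those supported by the previous set. The last rule closes the current set, and the counter forces this to happen after finitely many additions. So the system diverges iff (c) holds. Its order is three. ∎

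### 7.2 Successor

**Theorem 5.** If the rule $\mathsf{inc}\;x\;k\to k\,(x+1)$ is allowed, the set of terminating fan-in free systems of order three is not recursively enumerable.

*Proof.* Take $\mathsf{dec}$ and $\mathsf{comp}$ from Section 5, and add $\mathsf{id}\;x\;k\to k\,x$. The *weight* of a term $f$ built from these symbols and $\mathsf{inc}$ is the number of occurrences of $\mathsf{inc}$ minus that of $\mathsf{dec}$.

If the weight $w$ is non-negative, then $f$ can map every large enough integer $n$ to $n+w$. If it is negative, every output of $f$ is smaller than its input. Indeed, write the input as $\lambda+n$ with $\lambda$ zero or a limit. A value that falls below $\lambda$ stays below it, and otherwise the finite part ends at most at $n+w$. So, with the rule
$$\mathsf{Loop}\;x\;f\to f\,x\,(\lambda y.\,\mathsf{Loop}\;y\;f),$$
the term $\mathsf{Loop}\;\alpha\;f$ diverges for some $\alpha$ iff the weight of $f$ is non-negative.

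Let $P\in\mathbb Z[n_1,\dots,n_m]$. Take a symbol $\mathsf{Count}$ with a counter and, for each monomial $u$ of degree at most $2\deg P$, two parameters of weights $u(\vec n)$ and $-u(\vec n)$. Initially $\vec n=\vec0$ and the counter is arbitrary.

For each $i$, one rule lowers the counter and increments $n_i$. This can be written with $\mathsf{comp}$, because the new value of a monomial is a fixed combination of old values with coefficients in $\mathbb N$. A last rule passes to $\mathsf{Loop}\;y\;f$, where $y$ is arbitrary and $f$ is a composite of parameters of weight $-P(\vec n)^2$.

This system has order three, and it diverges iff $P$ has a root in $\mathbb N^m$. The polynomials without such a root are not recursively enumerable (Matiyasevich, 1970). ∎

## 8 Conclusion

Termination by descent in sizes can be decided for simply-typed programs without approximating their control flow, provided that each new size has a single upper bound. Two facts make this possible. The uses of a closure can be merged into a bounded table, because an infinite thread is rerouted only finitely often. The sizes left out of the tables can descend only a bounded number of times across the steps of a run. With a minimum or a successor, every effective criterion is incomplete from order three on.

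We have not determined the exact complexity at each fixed order, nor the status of minimum and successor at order two. On the practical side, it would be useful to compute the tables on demand, as higher-order model checkers do, and to feed size bounds certified by a type system into the translation of Section 6.
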